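\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Poles of iterated integrals of classical symbols with affine constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We extend meromorphically the multiple integrals of arbitrary classical symbols on $\R^n$ under affine constraints, and we determine their polar hyperplanes exactly. We then bound the order of the pole at each point $a$ by a combinatorial number $m(a)$. For $n\geq2$ the largest order that occurs is at least $\min(n,m(a))$. The bound $m(a)$ is also attained for $\phi^4$ graphs in dimension four with any number of loops. It need not be attained when $n=1$.

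\section*{Introduction}
A Feynman integral in momentum space is the integral of a product of symbols whose arguments are tied together by conservation of momentum. With $I$ lines and $L$ loops it reads
$$T=\int_{\R^{nL}}\prod_{i=1}^I\sigma_i(b_i\xi+p_i)\,d\xi .$$
The $\sigma_i$ are classical symbols on $\R^n$, the $b_i$ are the rows of a real $I\times L$ matrix $B$ of rank $L$, and the $p_i\in\R^n$ are external momenta. To renormalise $T$ analytically, one lets the orders $s_i$ of the symbols vary, continues $T$ in these variables and extracts a finite part. The outcome is governed by the poles.

Paycha \cite{P} established the meromorphic extension for \emph{radial} symbols and $p=0$, with poles among hyperplanes attached to all partial sums of the orders. She asked whether radiality can be dropped and how to include external momenta. We remove both restrictions and make the description of the poles sharp. For a set $S$ of lines, let $\ell(S)$ be its number of loops and $\omega_S=\sum_{i\in S}s_i+n\ell(S)$ its degree of divergence.
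\begin{enumerate}
\item For all classical symbols and all $p$, the integral extends meromorphically, with at most simple poles along the hyperplanes $\omega_S=d$, where $S$ is \emph{irreducible} and $d\in\N_0$ (Theorem \ref{thm:ext}). The residues are polynomial counterterms inserted into a smaller integral (Proposition \ref{prop:res}).
\item For generic symbols every one of these hyperplanes is a pole (Theorem \ref{thm:exact}).
\item Along a line $s=a-tq$ with all $q_i>0$, the order of the pole at $t=0$ is at most the length $m(a)$ of a longest \emph{resonant flag}. For $n\geq2$ the generic order is at least $\min(n,m(a))$, at every point $a$, and it equals $m(a)$ under a mild branching condition (Theorem \ref{thm:order}).
\end{enumerate}
In particular the order is completely determined when $n\geq\max(2,L)$.

For powers of massive propagators with polynomial numerators on a graph, Speer \cite{Sp1}, \cite{Sp2} located the possible poles by means of nested families of irreducible subgraphs. Dang and Zhang \cite{DZ} gave possible poles for complex powers of Laplace type operators on manifolds, and proposed general holomorphic families as a further problem. We treat such families on flat space only. The bare existence of an extension for non-radial symbols should also follow from Kottke's compactifications \cite{Ko} and Melrose's pushforward theorem \cite{Me}. Our proof is an elementary induction built on the ``partial $p$'' operation of 't~Hooft and Veltman \cite{HV}.

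Sharpness has been studied for other integrands. Veys and Z\'u\~niga-Galindo \cite{VZ} determine which boundary hyperplanes of the domain of convergence are poles for products of powers of affine forms. Arkani-Hamed, Hillman and Mizera \cite{AHM} compute leading divergences of Feynman integrals from polytopes. At the boundary of the domain of convergence, positivity prevents cancellations. Beyond it, cancellations do occur, and we know of no earlier counterpart of the third result. We recover positivity through a Fourier transform in $n-1$ of the $n$ coordinates. This localises the integral at critical points of a product of powers of linear forms, as studied by Varchenko \cite{V}.

Two questions are not settled here.
\begin{enumerate}
\item Is $m(a)$ attained for every $B$ as soon as $n\geq2$? Example \ref{ex:perm} disproves this for $n=1$. It also shows that a positive answer for $n\geq 2$ would imply a statement on permanents which we cannot prove.
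\item We obtain smoothness and polynomial bounds in the external momenta, but we do not study asymptotic expansions in them.
\end{enumerate}

\section*{Table of contents}
{\bf Part 1: Meromorphic extensions and their polar sets}\\
1. Holomorphic families and constraints\\
2. Multiple integrals of holomorphic families with affine constraints\\
3. Residues and the exact polar set\\[2pt]
{\bf Part 2: The order of the poles}\\
4. Resonant flags\\
5. Symbols with a pole of prescribed order\\
6. Renormalised integrals with affine constraints

\section*{Part 1: Meromorphic extensions and their polar sets}

\section{Holomorphic families and constraints}
Put $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$, and let $CS^0$ be the Fr\'echet space of classical symbols of order $0$ on $\R^n$ with constant coefficients. A \emph{holomorphic family} is a map $s\mapsto\sigma(s)=\langle\cdot\rangle^s\varphi(s)$, where $\varphi$ is holomorphic with values in $CS^0$. A holomorphic regularisation of affine order $a-qz$, such as Riesz or dimensional regularisation, gives such a family with $s=a-qz$. A family of order $s-1$ is also one of order $s$.

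Multiplication by a coordinate raises the order by one. The operators $\partial_{\zeta_\nu}$ and $\zeta\cdot\partial_\zeta-s$ lower it by one. All three act on $\varphi$ by continuous operators that are polynomial in $s$.

We regard $B$ as a family $(b_i)_{i\in E}$ of linear forms on $X=\R^L$ which span $X^*$. Here $|E|=I$, and zero forms are allowed. Each $b_i$ maps $V=X\otimes\R^n$ to $\R^n$. For $S\subset E$ set
$$X_S=\bigcap_{i\notin S}\ker b_i,\qquad V_S=X_S\otimes\R^n,\qquad \ell(S)=\dim X_S,\qquad \omega_S(s)=\sum_{i\in S}s_i+n\ell(S).$$
Since $X_{S\cap S'}=X_S\cap X_{S'}$ and $X_{S\cup S'}\supset X_S+X_{S'}$, we have
\begin{equation}\label{eq:super}
\ell(S\cup S')+\ell(S\cap S')\geq\ell(S)+\ell(S').
\end{equation}
We write $B_S$ for the family $(b_i)_{i\in S}$ on $X_S$, and $B/S$ for the family $(b_i)_{i\notin S}$ on $X/X_S$. Their loop functions are $C\mapsto\ell(C)$ and $C\mapsto\ell(S\cup C)-\ell(S)$ respectively. Lebesgue measures on subspaces and quotients are normalised so that Fubini's formula holds.

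\begin{defn}
A set $S$ is \emph{irreducible} if $\ell(S)>0$ and $\ell(S)>\ell(S')+\ell(S\setminus S')$ whenever $\emptyset\neq S'\subsetneq S$. A \emph{nest} is a family of irreducible sets, any two of which are disjoint or comparable, and none of which is a union of smaller members.
\end{defn}
Thus $S$ is irreducible when the matroid of $B_S$ is connected and of positive rank. In that case no $b_i$ with $i\in S$ vanishes on $X_S$. For a graph, $X$ is the cycle space and $\ell(S)$ is the first Betti number of the subgraph $S$.

\section{Multiple integrals of holomorphic families with affine constraints}
For $\varphi\in(CS^0)^E$ and $p\in(\R^n)^E$, put $\sigma_i=\langle\cdot\rangle^{s_i}\varphi_i$ and
$$T_B(s;\varphi;p)=\int_V\prod_{i\in E}\sigma_i(b_i\xi+p_i)\,d\xi .$$
Choosing a basis among the $b_i$ shows that the integral converges when all $\re s_i<-n$.

Let $R>0$ and $\Omega_R=\{s:\re s_i<R\text{ for all }i\}$. Call $h(s;\varphi;p)$ \emph{tame} on $\Omega_R$ if it is continuous, holomorphic in $s$, multilinear in $\varphi$, and satisfies
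$$|h(s;\varphi;p)|\leq c\,\langle p\rangle^M\prod_i\|\varphi_i\| .$$
The constant $c$ and the seminorm may depend on a compact subset of $\Omega_R$ containing $s$, but $M$ may not.

\begin{thm}\label{thm:ext}
The function $T_B$ extends meromorphically to $\C^E$. For every $R$ there are an integer $N$ and tame functions $h_\cN$, indexed by nests, such that on $\Omega_R$
\begin{equation}\label{eq:ext}
T_B=\sum_\cN\frac{h_\cN}{\prod_{S\in\cN}\prod_{d=0}^N(\omega_S-d)} .
\end{equation}
The extension is smooth in $p$, and its derivatives are obtained by differentiating the symbols.
\end{thm}
Substituting $\varphi_i=\varphi_i(s_i)$ gives the same conclusion for arbitrary holomorphic families.

\begin{ex}\rm
For the three lines $\xi_1$, $\xi_2$, $\xi_1+\xi_2$, the irreducible sets are the three pairs and $E$. The poles lie on $s_i+s_j+n\in\N_0$ for $i\neq j$, and on $s_1+s_2+s_3+2n\in\N_0$. No pole is attached to a single line.
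\end{ex}

We prove (\ref{eq:ext}) by induction on $|E|$. Each identity is first derived for very negative $\re s_i$ and then provides the extension.

\subsection*{Step 1: Reducible constraints}
If $L=0$, then $T_B=\prod_i\sigma_i(p_i)$ is tame. If $L>0$ and $E$ is not irreducible, there is a proper partition $E=E'\sqcup E''$ with $X=X_{E'}\oplus X_{E''}$. Then $T_B=T_{B_{E'}}T_{B_{E''}}$, and the induction hypothesis applies to both factors. From now on $E$ is irreducible.

\subsection*{Step 2: Lowering the orders}
The integral of $(nL+\xi\cdot\partial_\xi)\prod_i\sigma_i(b_i\xi+p_i)$ vanishes. With $\zeta=b_i\xi+p_i$,
$$\xi\cdot\partial_\xi\big[\sigma_i(b_i\xi+p_i)\big]=s_i\sigma_i(\zeta)+\big[(\zeta\cdot\partial_\zeta-s_i)-p_i\cdot\partial_\zeta\big]\sigma_i(\zeta),$$
and the last term has order $s_i-1$. Hence $\omega_ET_B$ is a sum of integrals of the same kind, in each of which one order has dropped by one. After $K$ iterations,
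\begin{equation}\label{eq:euler}
\prod_{d=0}^{K-1}(\omega_E(s)-d)\;T_B(s;\varphi;p)=\sum T_B(s-\nu;\varphi';p).
\end{equation}
The sum is finite, and in each term $\nu\in\N_0^E$ satisfies $|\nu|=K$. Each $\varphi_i'$ is obtained from $\varphi_i$ by a continuous operator that is polynomial in $(s,p)$.

\subsection*{Step 3: Freezing one line}
In a given term of (\ref{eq:euler}), pick $i$ with $\nu_i\geq K/I$, and pick $x\in X$ with $b_ix=1$. Using $\zeta=b_i\xi+p_i$ as a variable, this term becomes
$$\int_{\R^n}\langle\zeta\rangle^{s_i-\nu_i}\varphi_i'(\zeta)\;T_{B_{E\setminus\{i\}}}\Big(s-\nu;\varphi';\big(p_j+b_j(x)(\zeta-p_i)\big)_{j\neq i}\Big)\,d\zeta .$$
Insert (\ref{eq:ext}) for $B_{E\setminus\{i\}}$ on $\Omega_R$. Its numerators are $O(\langle\zeta\rangle^M\langle p\rangle^M)$, with $M$ independent of $\nu$ because $s-\nu$ stays in $\Omega_R$.

Choose $K$ so that $R-K/I+M<-n$. Then the integrals in $\zeta$ are tame on $\Omega_R$. The shift by $\nu$ only moves the roots $d$ of the denominators upwards in $\N_0$. Dividing by the product in (\ref{eq:euler}) adjoins $E$ to a nest of subsets of $E\setminus\{i\}$, and the result is again a nest. This proves (\ref{eq:ext}).

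Finally, for very negative $\re s_i$, an increment of $T_B$ in $p$ is the integral along a segment of the corresponding integrals of differentiated symbols. After clearing denominators, this identity extends to $\Omega_R$. Smoothness in $p$ follows. \epf

\section{Residues and the exact polar set}
In this section the $\sigma_i(s_i)$ are holomorphic families. Write $T_B[P]$ for the integral with an additional polynomial factor $P(\xi)$. Expressing $P$ in terms of the $b_i\xi+p_i$ reduces this to integrals whose total order has been raised by at most $\deg P$. So $T_B[P]$ has at most simple poles, and they lie on hyperplanes
\begin{equation}\label{eq:polesP}
\omega_S=d,\qquad S\text{ irreducible},\quad d\in\Z,\quad d\geq-\deg P .
\end{equation}
Let $\Res_{S,d}f$ be the restriction of $(d-\omega_S)f$ to $\{\omega_S=d\}$. For $S\neq\emptyset$ and $w\in V$, define
$$F(w)=\int_{V_S}P(u+w)\prod_{i\in S}\sigma_i(b_iu+b_iw+p_i)\,du,\qquad \rho_{S,d}P(w)=\Res_{S,d}F(w),$$
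where the integral is understood by meromorphic extension. For a subspace $U\subset X$, let $\deg_UP$ be the degree of $P$ along $U\otimes\R^n$.

\begin{prop}\label{prop:res}
\begin{enumerate}
\item We have $\rho_{S,d}=0$ unless $S$ is irreducible and $d\in\Z$. We also have $\rho_{S,d}=0$ if some $\sigma_i$ with $i\in S$ is a family of Schwartz functions.
\item The function $\rho_{S,d}P$ is a polynomial on $V/V_S$. It is given by the finite sum
\begin{equation}\label{eq:taylor}
\rho_{S,d}P(w)=\sum_\beta\prod_{i\in S}\frac{(b_iw+p_i)^{\beta_i}}{\beta_i!}\;\Res_{S,d}\int_{V_S}P(u+w)\prod_{i\in S}\partial^{\beta_i}\sigma_i(b_iu)\,du .
\end{equation}
\item If $U\supset X_S$, then $\deg_U\rho_{S,d}P\leq d+\deg_UP$. If all $b_i$ with $i\in S$ vanish on $U$, then $\deg_U\rho_{S,d}P\leq\deg_UP$.
\item We have $\Res_{S,d}T_B[P]=T_{B/S}[\rho_{S,d}P]$.
\end{enumerate}
\end{prop}
\pf The first item follows from (\ref{eq:polesP}), since a Schwartz family has order $s_i-K$ for every $K$.

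The function $F$ is invariant under translation by $V_S$. Each derivative in $p$ lowers an order by one. So by (\ref{eq:polesP}), for a fixed polynomial $Q$, the residue of $T_{B_S}[Q]$ is annihilated by all derivatives in $p$ of order greater than $d+\deg Q$. Taylor's formula gives (\ref{eq:taylor}).

Let $U\supset X_S$, and differentiate $F$ along $U\otimes\R^n$ a total of $K$ times. If $K'$ derivatives fall on $P$, the remaining degree in $u$ is at most $\deg_UP-K'$, while the total order of the symbols drops by $K-K'$. By (\ref{eq:polesP}) the residue vanishes once $K>d+\deg_UP$. If instead the $b_i$ with $i\in S$ vanish on $U$, all derivatives fall on $P$. This proves the third item.

For $(s_i)_{i\in S}$ in $\Omega_R$, the function $F$ grows polynomially in $w$ once its denominators are cleared. Hence the identity
$$T_B[P]=\int_{V/V_S}F(w)\prod_{i\notin S}\sigma_i(b_iw+p_i)\,dw$$
persists there, provided $\re s_i$ is sufficiently negative for $i\notin S$. Take the residue and continue in the remaining variables. \epf

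\begin{thm}\label{thm:exact}
Fix $n\geq1$ and $p$. For $\varphi$ in a residual subset of $(CS^0)^E$, the polar set of $s\mapsto T_B(s;\varphi;p)$ is exactly the union of the hyperplanes $\omega_S=d$ with $S$ irreducible and $d\in\N_0$. The same holds within the radial symbols.
\end{thm}
\pf By Baire's theorem and multilinearity, it suffices to find, for each $(S,d)$, radial symbols with a non-zero residue.

For $i\in S$, let $-a_i/n$ be the proportion of the bases of $B_S$ which contain $i$. Then $\omega_S(a)=0$. Let $\emptyset\neq S'\subsetneq S$. Every basis has at least $\ell(S')$ elements in $S'$, and some basis has $\ell(S)-\ell(S\setminus S')>\ell(S')$ elements there. So $\omega_{S'}(a)<0$.

The integral $\int_{V_S}\prod_{i\in S}\langle b_iu+p_i\rangle^{a_i-t}du$ is the Laplace transform in $t$ of a positive measure on $[0,\infty)$. It diverges at $t=0$, because the integrand is then at least $c|u|^{-n\ell(S)}$ on an open cone near infinity. By Landau's theorem \cite[Ch.~II]{Wi}, the abscissa of convergence $t_0\geq0$ of such a transform is a singular point. The only hyperplane of Theorem \ref{thm:ext} met for $t\geq0$ is $\omega_S=0$, so the residue along it is non-zero.

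Now take one $\varphi_i$ with $i\in S$ equal to $\langle\cdot\rangle^{-d}$, and all others equal to $1$. Then $\rho_{S,d}1$ is non-zero, and it is constant in $w$ by Proposition \ref{prop:res}(3) applied to the shifted orders. Since $T_{B/S}>0$ for very negative real orders, Proposition \ref{prop:res}(4) concludes the proof. \epf

\section*{Part 2: The order of the poles}
Fix $a\in\C^E$, $q\in\R_{>0}^E$ and $p$. The choice $q_1=\dots=q_I$ is the one-parameter regularisation of \cite{P}. Let $\mu(a)$ be the largest order of the pole of $T_B(a-tq;\varphi;p)$ at $t=0$, as $\varphi$ varies. We put $\mu(a)=0$ if there is never a pole.

For any holomorphic families the pole has order at most $\mu(a)$. The coefficient of $t^{-\mu(a)}$ is a non-zero continuous multilinear form in the symbols $\sigma_i(a_i)$. So $\mu(a)$ is the order for a dense open set of symbols, whichever regularisation is used.

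\section{Resonant flags}
A \emph{flag} is a sequence $(C_1,\dots,C_r)$ of disjoint subsets of $E$, called blocks, such that $C_j$ is irreducible for $B/S_{j-1}$. Here $S_j=C_1\cup\dots\cup C_j$ and $S_0=\emptyset$. Put
$$\ell_j=\ell(S_j)-\ell(S_{j-1}),\qquad d_j=\sum_{i\in C_j}a_i+n\ell_j,\qquad C_D=\bigcup_{j\in D}C_j\quad(D\subset\{1,\dots,r\}).$$
Filtering $X_{C_D}$ by the $X_{S_j}$ gives $\ell(C_D)\leq\sum_{j\in D}\ell_j$. Equality holds if and only if
\begin{equation}\label{eq:closed}
(X_{C_D}\cap X_{S_j})+X_{S_{j-1}}=X_{S_j}\quad\text{for all }j\in D,
\end{equation}
and we then call $D$ \emph{closed}. For closed $D$ we have $\omega_{C_D}(a)=\sum_{j\in D}d_j$.

Initial segments are closed. By (\ref{eq:super}), so are unions and intersections of closed sets. Let $D_k$ be the smallest closed set containing $k$, and write $j\preceq k$ if $j\in D_k$. This is a partial order, refined by the usual one, and the closed sets are exactly its down-sets. As usual, $k$ \emph{covers} $j$ if $j\prec k$ and nothing lies strictly between them.

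\begin{defn}
A flag is \emph{resonant} at $a$ if $\omega_{C_D}(a)\in\N_0$ for every closed $D$. We denote by $m(a)$ the greatest length of a resonant flag.
\end{defn}
Clearly $m(a)\leq L$. Moreover $m(a)\geq1$ exactly when $a$ lies on a hyperplane of Theorem \ref{thm:exact}.

\begin{thm}\label{thm:order}
\begin{enumerate}
\item For every $n\geq1$ we have $\mu(a)\leq m(a)$.
\item Suppose that a resonant flag of length $r$ satisfies one of the following:
\begin{enumerate}
\item $n\geq2$ and all $d_j\geq0$;
\item $n\geq3$ and each index has at most $n-1$ covers;
\item $n=r=2$.
\end{enumerate}
Then there are holomorphic families for which $T_B(a-tq)$ has a pole of order exactly $r$ at $t=0$. In particular $\mu(a)\geq r$.
\end{enumerate}
\end{thm}
We prove the first part at the end of this section and the second in Section \ref{sec:lower}. Let us first draw some consequences.

\begin{cor}\label{cor:min}
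If $n\geq2$, then $\min(n,m(a))\leq\mu(a)\leq m(a)$. In particular $\mu(a)=m(a)$ for all $a$ when $n\geq\max(2,L)$.
\end{cor}
\pf Keep the first $\min(n,m(a))$ blocks of a longest resonant flag. The result is a resonant flag satisfying (a), (b) or (c). \epf

\begin{cor}
Let $n=4$ and let all $a_i=-2$. If $B$ comes from a graph whose vertices all have valence four, external legs included, then $\mu(a)=m(a)$.
\end{cor}
\pf Call \emph{legs} of a connected subgraph $K$ the half-edges at its vertices which do not belong to it. Then $\omega_K(a)$ equals $4$ minus the number of legs.

Let $j$ be an index of a resonant flag, and let $D$ be the union of the sets $D_k\setminus\{k\}$ over the covers $k$ of $j$. It is closed and contains no cover of $j$. By (\ref{eq:closed}) and irreducibility, each block of $C_D$ lies in a single connected component of $C_D$. Let $K$ be the component containing $C_j$. As $\ell$ is additive over components, the indices of the blocks in $K$ form a closed set. So $K$ has at most four legs.

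Suppose that for some cover $k$ the block $C_k$ contained at most one of these legs. Then $\ell(C_D\cup C_k)=\ell(K)+\ell((C_D\setminus K)\cup C_k)$. The second set would correspond to a closed set containing $k$ but not $j$, which is impossible. So $j$ has at most two covers, and (b) applies. \epf

\begin{ex}\rm
Counting the resonant members of a nest can overestimate the order. Take $n=4$, the lines $\xi_1,\xi_2,\xi_3,\xi_1+\xi_2+\xi_3$, and $a=(-2,-2,\alpha,-8-\alpha)$ with $\alpha$ irrational. Both members of the nest $\{\{1,2\},E\}$ have $\omega=0$. But the irreducible sets of $B/\{1,2\}$ are $\{3\}$ and $\{4\}$, whose degrees are irrational. Hence $m(a)=1$.
\end{ex}

For the proofs, put $z=a-s$ and $z_S=\sum_{i\in S}z_i$. For a chain $\cC=(S_1\subsetneq\dots\subsetneq S_r)$ of non-empty sets, put $z_\cC=\prod_jz_{S_j}$. Let $\Res_\cC$ be the result of taking the residue along $z_{S_1}=0$, then along $z_{S_2}=0$, and so on.

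Near $a$, the function $T_B$ is a finite sum of fractions $h/z_\cC$ with $h$ holomorphic. To see this, start from (\ref{eq:ext}) and use the usual shuffle identity for such fractions (compare \cite{GPZ}). If a nest has several maximal members, multiply by $1=\sum_Sz_S/z_{\bigcup S}$, where $S$ runs over these members. Each resulting term has a single maximal member, and we repeat the operation below it.

\begin{lem}\label{lem:chain}
Let $f$ be a finite sum of germs $h/z_\cC$. Suppose that $\Res_\cC f=0$ for all chains with more than $r$ members. Then $\Res_\cC f$ is holomorphic when $|\cC|=r$, and
$$f(tq)=t^{-r}\sum_{|\cC|=r}\frac{(\Res_\cC f)(0)}{q_\cC}+O(t^{1-r}).$$
\end{lem}
\pf We have $\Res_\cC(h/z_{\cC'})=0$ unless $\cC\subset\cC'$. Also $\Res_\cC(h/z_\cC)$ is the restriction of $h$ to $F_\cC=\{z:z_S=0\text{ for }S\in\cC\}$.

Write $f=\sum h_\cC/z_\cC$. If $h_\cC$ vanishes on $F_\cC$, it lies in the ideal generated by the $z_S$ with $S\in\cC$, and the term can be rewritten using shorter chains. Working downwards in length, we may assume that no non-zero $h_\cC$ vanishes identically on $F_\cC$. A longest chain that occurs then has $\Res_\cC f\neq0$, so it has at most $r$ members. The assertions follow. \epf

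The first part of Theorem \ref{thm:order} follows from this lemma and the next proposition.

\begin{prop}\label{prop:flag}
If $\Res_\cC T_B\neq0$, then the sets $C_j=S_j\setminus S_{j-1}$ form a resonant flag.
\end{prop}
\pf By Proposition \ref{prop:res}(4),
\begin{equation}\label{eq:iter}
\Res_\cC T_B=T_{B/S_r}[P_r],\qquad P_0=1,\quad P_j=\rho_{C_j,d_j}P_{j-1},
\end{equation}
where the $j$-th operator is formed with $B/S_{j-1}$. As $P_r\neq0$, each $C_j$ is irreducible for $B/S_{j-1}$ and each $d_j$ is an integer.

Let $D$ be closed and $U=X_{C_D}$. If $j\in D$, the image of $U$ in $X/X_{S_{j-1}}$ contains $X_{S_j}/X_{S_{j-1}}$ by (\ref{eq:closed}). If $j\notin D$, the forms of $C_j$ vanish on $U$. Proposition \ref{prop:res}(3) therefore gives
$$0\leq\deg_UP_r\leq\sum_{j\in D}d_j=\omega_{C_D}(a).$$
\epf

\section{Symbols with a pole of prescribed order}\label{sec:lower}
We need a lemma on critical points. Let $C$ be a finite set with at least two elements, let $i_0\in C$, and let $Z\subset\R^C$ be a subspace. Call $\kappa\in\R^C$ \emph{admissible} if $\sum_i\kappa_i=0$ and $\kappa_i>0$ for $i\neq i_0$. No proper non-empty partial sum of an admissible $\kappa$ vanishes. For any $\kappa$, put
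$$\Sigma_Z(\kappa)=\{x\in Z:\ x_i>0\text{ for all }i,\ x_{i_0}=1,\ (\kappa_i/x_i)_{i\in C}\in Z^\perp\}.$$

\begin{lem}\label{lem:crit}
\begin{enumerate}
\item If $\kappa$ is admissible, $\Sigma_Z(\kappa)$ has at most one point.
\item If $\kappa^{(\nu)}$ tends to an admissible $\kappa$ and $x^{(\nu)}\in\Sigma_Z(\kappa^{(\nu)})$, then $x^{(\nu)}$ converges to a point of $\Sigma_Z(\kappa)$.
\item Suppose the coordinate forms on $Z$ define a connected matroid. After changing the signs of some coordinates, $\Sigma_Z(\kappa)\neq\emptyset$ for some admissible $\kappa$.
\end{enumerate}
\end{lem}
The proof is in the Appendix. We now fix a flag as in Theorem \ref{thm:order}(2), with $r\geq1$.

\subsection*{Step 1: Reduction to balanced orders}
A \emph{flow} is a family $f=(f_{jk})_{j\prec k}$ in $\N_0$ such that
$$\sum_{k\succ j}f_{jk}-\sum_{k\prec j}f_{kj}=d_j\qquad\text{for all }j.$$
Regard a positive $d_j$ as a supply and a negative $d_k$ as a demand, which may be served by any $j\prec k$. Resonance, applied to the down-set generated by a set of demanding indices, gives the hypothesis of Hall's marriage theorem. So all demands can be served.

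Remove the unused supply at each $j$ by lowering some $a_i$, $i\in C_j$, by an integer. This is legitimate, because families of lower order are also families of the original order. Now a flow exists. Hence $\sum_jd_j=0$, and the flag is still resonant. In case (a) all $d_j$ are now zero, and the only flow is $f=0$.

There are finitely many flows. Call a flow \emph{maximal} if $|f|=\sum f_{jk}$ takes its largest value $M$. In a maximal flow, $f_{jk}\neq0$ only when $k$ covers $j$, since otherwise a unit could be rerouted through an intermediate index.

\subsection*{Step 2: An adapted splitting}
By (\ref{eq:closed}), we can choose a complement $Y_k\subset X_{C_{D_k}}$ of $X_{S_{k-1}}$ in $X_{S_k}$. Then $X_{C_D}=\bigoplus_{k\in D}Y_k$ for every closed $D$. The forms of $C_j$ vanish on $Y_k$ unless $j\preceq k$. The map $b_{C_j}=(b_i)_{i\in C_j}$ identifies $Y_j$ with a subspace $Z_j\subset\R^{C_j}$ whose matroid is connected. We claim that
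\begin{equation}\label{eq:cover}
b_{C_j}(Y_k)\not\subset Z_j\qquad\text{whenever $k$ covers $j$.}
\end{equation}
Otherwise we could correct $Y_k$ by a linear map into $Y_j$ so that $b_{C_j}(Y_k)=0$. Then $X_{C_D}$, for $D=D_k\setminus\{j\}$, would contain $Y_{k'}$ for every $k'\in D$. So $D$ would be closed, contradicting the minimality of $D_k$.

\subsection*{Step 3: Choice of frequencies}
Choose $\theta_1,\dots,\theta_r\in\R^{n-1}$ in affinely general position. Take as variables $x_j\in Y_j$ and $(\eta_i)_{i\in C_j}\in Z_j^\perp\otimes\R^{n-1}$, where $\eta_i=(\eta_i^1,\dots,\eta_i^{n-1})$. Put
$$A_{jk}=\sum_{i\in C_j}b_i(x_k)\,\eta_i\cdot(\theta_k-\theta_j),\qquad \Phi=\sum_{f\text{ maximal}}\ \prod_{j\prec k}\frac{A_{jk}^{f_{jk}}}{f_{jk}!}.$$
The polynomial $\Phi$ is not zero. In case (a) it equals $1$. In the other cases, $j$ has at most $n-1$ covers $k$, so the vectors $\theta_k-\theta_j$ are linearly independent. By (\ref{eq:cover}), for generic $x$ the $A_{jk}$ attached to covers take arbitrary independent values as $\eta$ varies.

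Put $\kappa_i=b_i(x_j)\eta_i\in\R^{n-1}$ for $i\in C_j$, and fix an element $i_j$ in each block. Changing the signs of $b_i$, $p_i$ and the argument of $\sigma_i$ together does not affect $T_B$. So by Lemma \ref{lem:crit}(3) we may assume that the following conditions define a non-empty open set of pairs $(x,\eta^1)$:
\begin{itemize}
\item $b_i(x_j)>0$ for all $j$ and all $i\in C_j$;
\item $(\kappa_i^1)_{i\in C_j}$ is admissible, with $i_0=i_j$, whenever $|C_j|\geq2$.
\end{itemize}
If $C_j=\{i\}$, then $Z_j=\R$ and $\eta_i=\kappa_i=0$. We choose $(x,\eta)$ satisfying these conditions and also the following ones.
\begin{itemize}
\item[(G1)] $\Phi(x,\eta)\neq0$.
\item[(G2)] $\sum_{i\in C}\kappa_i^1\neq0$ for every $C\subset S_r$ which is not a union of blocks.
\item[(G3)] Suppose $n\geq3$. Let $Z'=b_{C_j}(X_{S\cup C_j})$, with $S\subset E\setminus C_j$, have dimension greater than $\ell_j$. Then no $x'\in Z'$ with positive coordinates satisfies $(\kappa_i/x_i')_{i\in C_j}\in Z'^\perp\otimes\R^{n-1}$.
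\end{itemize}
Each sum in (G2) is a non-zero polynomial: it contains a proper partial sum over some block, and that block can be rescaled on its own. So we first fix $(x,\eta^1)$ satisfying (G2) and such that $\Phi$ is not identically zero in the remaining variables.

For each $Z'$ in (G3), Lemma \ref{lem:crit}(1) then leaves at most one $x'$ up to scale. Since $\dim Z'^\perp<\dim Z_j^\perp$, this $x'$ is excluded unless $(\eta_i^2)_{i\in C_j}$ lies in a proper subspace of $Z_j^\perp$. Generic values of the remaining variables therefore give (G1) and (G3).

Multiplying $x_j$ by $\tau>0$ and $(\eta_i)_{i\in C_j}$ by $\tau^{-1}$ preserves $\kappa$ and multiplies $\Phi$ by $\tau^{-d_j}$. We use this to normalise $b_{i_j}(x_j)=1$.

\subsection*{Step 4: The symbols}
Write $\zeta=(x,y)\in\R\times\R^{n-1}$. Let $\chi$ be smooth, equal to $0$ for $x\leq1$ and to $1$ for $x\geq2$. Let $\psi_i\geq0$ be smooth, supported in the ball of radius $\varepsilon$ about $\kappa_i$, and positive at $\kappa_i$. Put $g_i(y)=\int e^{\ii\kappa\cdot y}\psi_i(\kappa)\,d\kappa$. For $\lambda>0$ define
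$$\sigma_i(s_i)(x,y)=\chi(x)\,x^{s_i}\,g_i\big(\lambda(y/x-\theta_j)\big)\quad(i\in C_j),\qquad \sigma_i(\zeta)=e^{-|\zeta|^2}\quad(i\notin S_r).$$
These are holomorphic families of classical symbols. Indeed, $g_i$ is a Schwartz function, so $x_+^{s_i}g_i(\lambda(y/x-\theta_j))$ is smooth and homogeneous away from the origin, and $\sigma_i$ differs from it by a rapidly decreasing function near infinity.

For $i\in C_j$ we have $\sigma_i=\int e^{\ii\eta\cdot y}\,\widetilde\sigma_i(x,\eta)\,d\eta$, where
$$\widetilde\sigma_i(x,\eta)=\lambda^{1-n}\chi(x)\,x^{s_i+n-1}\,\psi_i(x\eta/\lambda)\,e^{-\ii x\eta\cdot\theta_j}.$$
Let $C\subset S_r$, let $Z\subset\R^C$ be a subspace and let $Q$ be a polynomial. Consider
$$J_Z(Q,\beta)=\int_{Z\otimes\R^n}Q(u)\prod_{i\in C}\partial^{\beta_i}\sigma_i(u_i)\,du .$$
These are the integrals occurring in (\ref{eq:taylor}). By Fourier inversion in $y$, $J_Z(Q,\beta)$ is a linear combination of integrals
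\begin{equation}\label{eq:mixed}
\int_{x\in Z}\ \int_{\eta\in Z^\perp\otimes\R^{n-1}}\ \prod_{i\in C}\big(\zeta^{\alpha_i}\partial^{\beta_i}\sigma_i\big)^{\sim}(x_i,\eta_i)\,d\eta\,dx .
\end{equation}
On the support of the integrand,
\begin{equation}\label{eq:supp}
x_i\geq1\quad\text{and}\quad|x_i\eta_i/\lambda-\kappa_i|\leq\varepsilon\qquad(i\in C).
\end{equation}
For $\varepsilon$ small, independently of $\lambda$, this has three consequences.
\begin{itemize}
\item[(J1)] $J_Z=0$ if $C$ is not a union of blocks. This follows from (G2), because $\sum_ix_i\eta_i=0$ on the domain of integration.
\item[(J2)] If $n\geq3$, then $J_{Z'}=0$ for the spaces $Z'$ of (G3). This follows from Lemma \ref{lem:crit}(2).
\item[(J3)] For $Z=Z_j$, let $\Lambda_j^\beta(Q)$ be the residue of $J_{Z_j}(Q,\beta)$ along $z_{C_j}=0$. It is holomorphic in $s$. For homogeneous $Q$ it vanishes unless $\sum_{i\in C_j}|\beta_i|=d_j+\deg Q$.
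\end{itemize}
To prove (J3), write $(x,\eta)=(\tau\hat x,\hat\eta/\tau)$ with $\hat x_{i_j}=1$. By (\ref{eq:supp}) and Lemma \ref{lem:crit}(2), $(\hat x,\hat\eta)$ stays in a compact set on which all $\hat x_i>0$. So for $\tau$ beyond some $\tau_0$, every $\chi(x_i)$ equals $1$ and the integrand is homogeneous in $\tau$. Up to an entire function, (\ref{eq:mixed}) is then an integral over the slice $\tau=1$ of this homogeneous integrand, multiplied by
$$\int_{\tau_0}^\infty\tau^{\,d_j-z_{C_j}+\deg Q-|\beta|}\,\frac{d\tau}{\tau}.$$
This proves (J3). It also shows that, when the degrees match, the residue is given by the integral over the slice.

\subsection*{Step 5: The chains which contribute}
Let $\Res_\cC T_B\neq0$. By (\ref{eq:iter}), Proposition \ref{prop:res}(1) and (2), and (J1), each step of $\cC$ is a union of blocks. So $|\cC|\leq r$. If $|\cC|=r$, the steps are the blocks in some order.

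We claim that this order is a linear extension of $\preceq$, that is, its initial segments are closed. By Proposition \ref{prop:flag}, the reordered flag is resonant.
\begin{itemize}
\item In case (a), $\omega_{C_D}(a)=n\big(\ell(C_D)-\sum_{j\in D}\ell_j\big)$. This is non-negative only for closed $D$.
\item In case (b), let $\ell_j'$ be the number of loops of $C_j$ in the new order. By (J2), $\ell_j'\leq\ell_j$ for all $j$. Both families sum to $\ell(S_r)$, so they coincide, and the claim follows.
\item In case (c), suppose the order is reversed. Then $\omega_{C_1}(a)\geq0$ and $\omega_{C_2}(a)\geq0$, while $\omega_{C_1\cup C_2}(a)=0$. With (\ref{eq:super}) this forces $\ell(C_1\cup C_2)=\ell(C_1)+\ell(C_2)$, so $\{2\}$ is closed.
\end{itemize}

Write $\xi=u_1+\dots+u_r+w$, with $u_j\in Y_j\otimes\R^n$ and $w$ in a complement of $V_{S_r}$. For any linear extension, iterating (\ref{eq:taylor}) gives
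\begin{equation}\label{eq:Pr}
P_r=\sum_\beta\big(\Lambda_1^\beta\otimes\dots\otimes\Lambda_r^\beta\big)\Bigg[\prod_{j=1}^r\prod_{i\in C_j}\frac1{\beta_i!}\Big(\sum_{k\succ j}b_iu_k+b_iw+p_i\Big)^{\beta_i}\Bigg],
\end{equation}
where $\Lambda_j^\beta$ acts on the variable $u_j$. This expression is the same for all linear extensions.

Expand the bracket, and let $f_{jk}$ be the degree in $u_k$ contributed by block $j$. Summing the conditions (J3) over $j$ and using $\sum_jd_j=0$, we see that only terms free of $w$ and $p$ survive. For these terms (J3) says that $f$ is a flow. Thus $P_r$ is a constant polynomial, holomorphic in $s$. Let $\gamma$ be its value at $s=a$.

The integral $T_{B/S_r}$ of Gaussians is positive, and so is each $q_\cC$. By Lemma \ref{lem:chain},
$$T_B(a-tq)=c\,\gamma\,t^{-r}+O(t^{1-r})\qquad\text{with }c>0 .$$

\subsection*{Step 6: The coefficient $\gamma$ is not zero}
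In block $j$ use the coordinates $x$ and $y'=y-x\theta_j$ on $\R^n$. Rescaling $y'$ shows that $\Lambda_j^\beta(Q)$ is proportional to $\lambda^{-(n-1)\ell_j+e-e'}$, when $\beta$ contains $e$ derivatives in $y'$ and $Q$ is homogeneous of degree $e'$ in $y'$. Hence $\lambda^{(n-1)\ell(S_r)}\gamma$ is a Laurent polynomial in $\lambda$. A term with flow $f$ has degree at most $|f|\leq M$.

Degree $M$ is reached only when $f$ is maximal, all derivatives are in $y'$, and the polynomials are restricted to $y'=0$. The last condition means $u_k=x_k\otimes(1,\theta_k)$. The $y'$-component of $b_iu_k$ in block $j$ is then $b_i(x_k)(\theta_k-\theta_j)$.

In (\ref{eq:mixed}), a derivative in $y'$ becomes multiplication by $\ii\eta_i$. So the sum over $\beta$ in (\ref{eq:Pr}) becomes the part of $\exp(\ii\sum_{j\prec k}A_{jk})$ indexed by maximal flows. The coefficient of $\lambda^M$ is therefore a positive multiple of
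$$\ii^M\int\Phi(x,\eta)\prod_{j=1}^r\prod_{i\in C_j}b_i(x_j)^{a_i+n-1}\,\psi_i\big(b_i(x_j)\eta_i\big).$$
The integral is over all $(x,\eta)$ with $b_{i_j}(x_j)=1$ and $b_i(x_j)>0$ for $i\in C_j$.

The weight $\prod_i\psi_i$ is non-negative and has positive integral. By Lemma \ref{lem:crit}(1) and (2), its support shrinks to the point chosen in Step 3 as $\varepsilon\to0$. The rest of the integrand is continuous and non-zero at that point by (G1). So the coefficient is non-zero for small $\varepsilon$, and then $\gamma\neq0$ for large $\lambda$. This completes the proof of Theorem \ref{thm:order}. \epf

The next example shows what stands in the way of removing the branching condition.

\begin{ex}\label{ex:perm}\rm
Let $(c_{jk})$ be a real $N\times N$ matrix with non-zero diagonal entries. Take $L=2N$ variables $\xi_j,u_k$ and the $3N$ lines
$$\xi_j+\sum_kc_{jk}u_k,\qquad \xi_j,\qquad u_k,$$
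of orders $\alpha_j$, $1-n-\alpha_j$ and $-n-1$ respectively. Choose $1,\alpha_1,\dots,\alpha_N$ linearly independent over $\mathbb Q$.

A block of a resonant flag cannot separate the two lines indexed by $j$. So a resonant flag of length $2N$ consists of the $N$ pairs and the $N$ single lines, each with one loop. A union of pairs $J$ and single lines $K$ has $|J|+|K|-\operatorname{rank}(c_{jk})_{j\notin J,\,k\in K}$ loops. These flags are therefore the orderings in which pair $j$ precedes line $k$ whenever $c_{jk}\neq0$. Pairs have degree $1$ and single lines have degree $-1$. As the diagonal is non-zero, all these flags are resonant, and $m(a)=2N$.

By (\ref{eq:taylor}), pair $j$ produces an affine function of the $u_k$ with linear part $v_j\cdot\sum_kc_{jk}u_k$. The residue for line $k$ kills constants and evaluates linear forms at a vector $v_k'$. The vectors $v_j,v_k'\in\C^n$ are spherical integrals of the leading symbols and can be prescribed freely. The total degree is at most $N$, so only the multilinear part in $u_1,\dots,u_N$ contributes. Hence the coefficient of $t^{-2N}$ is a positive multiple of the permanent
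$$\operatorname{per}\big(c_{jk}\;v_j\cdot v_k'\big)_{j,k}.$$
By multilinearity it suffices to test basis vectors. So $\mu(a)=m(a)$ if and only if the rows and columns of $(c_{jk})$ can be partitioned into at most $n$ square submatrices with non-zero permanents.

This fails for $n=1$ and the matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. We do not know whether it can fail for $n\geq2$.
\end{ex}

\section{Renormalised integrals with affine constraints}
Let each symbol $\sigma_i$ of order $a_i$ be regularised by a family of order $a_i-q_0z_i$, with $q_0>0$. By Theorem \ref{thm:ext}, the germ of $T_B$ at $z=0$ has its poles on partial sums of the $z_i$. It thus lies in the algebra on which the generalised evaluators of \cite{Sp1} and \cite[Section 8]{P} act. Such an evaluator $\mathcal E$ is linear, multiplicative on germs in disjoint sets of variables, and equal to evaluation at $0$ on holomorphic germs. Put $T_B^{\rm ren}(p)=\mathcal E(T_B)$.

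\begin{cor}
For arbitrary classical symbols, $T_B^{\rm ren}$ has the following properties.
\begin{enumerate}
\item It is the ordinary integral when all $\re a_i<-n$.
\item For $G\in GL_L(\R)$ and $\xi_0\in V$,
$$T^{\rm ren}_{B\oplus B'}(p,p')=T_B^{\rm ren}(p)\,T_{B'}^{\rm ren}(p'),\qquad T^{\rm ren}_{BG}(p+B\xi_0)=|\det G|^{-n}\,T_B^{\rm ren}(p).$$
\item If $m(a)=0$, it depends neither on the regularisation nor on $\mathcal E$.
\end{enumerate}
Conversely, if $n\geq2$ and $m(a)\geq1$, the finite part of $T_B(a-tq)$ at $t=0$ depends on the regularisation for a dense open set of symbols.
\end{cor}
\pf The identities of the second item hold for convergent integrals, hence for their meromorphic extensions, and we apply $\mathcal E$ to them. In the first and third items the germ is holomorphic, with value $T_B(a;\varphi;p)$.

For the converse, $\mu=\mu(a)\geq1$ by Corollary \ref{cor:min}. Multiplying every regularised symbol by $1+t^\mu$ adds $I$ times the coefficient of $t^{-\mu}$ to the finite part. That coefficient is non-zero on a dense open set. \epf

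For the comparison of different evaluators with one another we refer to Guo, Paycha and Zhang \cite{GPZ}.

\section*{Appendix: Proof of Lemma \ref{lem:crit}}
1. Let $x,x'\in\Sigma_Z(\kappa)$. Pairing each with the covector attached to the other gives $\sum_i\kappa_ix_i'/x_i=\sum_i\kappa_ix_i/x_i'=0$. Since $\sum_i\kappa_i=0$,
$$\sum_i\kappa_i\Big(\frac{x_i'}{x_i}+\frac{x_i}{x_i'}-2\Big)=0 .$$
The term $i_0$ vanishes and all others are non-negative. Hence $x=x'$.

\medskip\noindent
2. Rescale $x^{(\nu)}$ so that its largest coordinate is $1$. Let $\bar x\in Z$ be the limit of a subsequence, and let $A\neq\emptyset$ be its support. Along this subsequence,
$$0=\sum_{i\in A}\kappa_i^{(\nu)}\,\frac{\bar x_i}{x_i^{(\nu)}}\longrightarrow\sum_{i\in A}\kappa_i .$$
Admissibility forces $A=C$, so $\bar x/\bar x_{i_0}\in\Sigma_Z(\kappa)$. By the first part this point does not depend on the subsequence. So the original sequence converges to it.

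\medskip\noindent
3. The hyperplanes $x_i=0$ cut the affine space $\{x\in Z:x_{i_0}=1\}$ into regions. By Zaslavsky \cite{Z}, the number of bounded regions is the beta invariant of the matroid. By Crapo \cite{Cr}, this invariant is positive for a connected matroid with at least two elements. If $\dim Z=1$, the affine space is a point, which counts as a bounded region.

Change signs so that all coordinates are positive on one bounded region. The function $\sum_{i\neq i_0}\log x_i$ attains a maximum on it, at a point $x$. By the Lagrange condition there is $\eta\in Z^\perp$ with $\eta_i=1/x_i$ for $i\neq i_0$. Then $\kappa_i=x_i\eta_i$ is admissible, and $x\in\Sigma_Z(\kappa)$. \epf

\end{document}
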